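\documentclass[12pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,lmodern}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Lattice envelopes of RAAGs via invariant means]{Lattice envelopes of right-angled Artin groups via invariant means}
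\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and De Medts proved that, under suitable conditions on a finite graph $\Gamma$, every locally compact group containing the right-angled Artin group $G(\Gamma)$ as a lattice maps continuously and properly to an explicit group of automorphisms of the Cayley graph of $G(\Gamma)$. We give a short proof of this theorem and of its extension to graph products of $2$-ended groups. The proof uses reduced words, Haar measure and invariant means. It needs neither the structure theory of lattice envelopes nor any earlier rigidity theorem for quasi-isometry or measure equivalence.
\end{abstract}

\maketitle

\begin{flushright}
\small\emph{Man muss immer umkehren.}\\
\textemdash\ attributed to C.~G.~J.~Jacobi
\end{flushright}

\section{Introduction}

A locally compact group that contains a given countable group as a lattice is called a \textbf{lattice envelope} of that group. Caprace and De Medts \cite{CDM} showed that a generic right-angled Artin group (\textbf{RAAG}) has a largest lattice envelope, up to compact kernels. The purpose of this paper is to prove their theorem from first principles.

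Throughout, $\Gamma$ is a finite simplicial graph whose vertex set $S$ has at least two elements. We write $s^\perp$ for the set of neighbours of $s\in S$, and $\st(s)=\{s\}\cup s^\perp$. Three conditions on $\Gamma$ play a role.
\begin{itemize}
\item[(R1)] Every set $S\setminus \st(s)$ spans a connected subgraph.
\item[(R2)] The inclusion $s^\perp\subseteq \st(t)$ holds only when $s=t$.
\item[(R3)] An automorphism of $\Gamma$ that fixes some $\st(s)$ pointwise is trivial.
\end{itemize}
The first two together say that the RAAG $G(\Gamma)$ has finite outer automorphism group. The edges of the standard Cayley graph of $G(\Gamma)$ are labelled by $S$. Let $\mathcal U(\mathbf Y)$ be the group of automorphisms of this graph that preserve the labels, but not necessarily the orientations. It is the universal group with infinite dihedral local actions of \cite{CDM}. It contains $G(\Gamma)$, acting by left translations, and is normalized by $\Aut(\Gamma)$.

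\begin{thmintro}[Caprace--De Medts]\label{thm:A}
Assume {\rm (R1)}, {\rm (R2)} and {\rm (R3)}, and let $H$ be a lattice envelope of $G(\Gamma)$. Then the inclusion $G(\Gamma)\leq\mathcal U(\mathbf Y)$ extends to a continuous proper homomorphism $H\to\mathcal U(\mathbf Y)\rtimes\Aut(\Gamma)$.
\end{thmintro}

The one-vertex graph has to be excluded, as the envelope $\mathbf Z<\mathbf R$ shows.

We prove the theorem in the general form of \cite[Theorem~6.5]{CDM}. Let $G$ be the graph product over $\Gamma$ of finitely generated $2$-ended groups $\mathbf X=(X_s)_{s\in S}$. The elements of $G$ are the \textbf{chambers} of a right-angled building, whose \textbf{$s$-panels} are the left cosets of $X_s$ \cite{Dav98}. A permutation of $G$ is \textbf{type-permuting} if, for some $\sigma\in\Aut(\Gamma)$, it maps $s$-panels onto $\sigma(s)$-panels for every $s$. It is \textbf{type-preserving} if $\sigma=1$. Let $\mathcal G_m$ be the graph on $\mathbf Z\times\{1,\dots,m\}$ in which distinct vertices are adjacent when their first coordinates differ by at most $1$.

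\begin{thmintro}\label{thm:B}
Assume {\rm (R1)} and {\rm (R2)}, and let $H$ be a lattice envelope of $G$. There are finite generating sets $\Sigma_s\subset X_s$, with $\Cay(X_s,\Sigma_s)\cong\mathcal G_{m_s}$ for some $m_s\geq 1$, such that the left translation action of $G$ extends to a continuous proper homomorphism
\[
\alpha\colon H\to\Aut\Big(\Cay\big(G,\textstyle\bigcup_s\Sigma_s\big)\Big).
\]
In particular $\alpha$ has compact kernel and closed image, and $G$ is cocompact in $H$. If {\rm (R3)} holds as well, then
\[
G=\mathcal U(\mathbf X)\leq\alpha(H)\leq\mathcal U(\mathbf L)\rtimes\Aut(\Gamma,\mathbf m).
\]
\end{thmintro}

Here $L_s=\Aut(\Cay(X_s,\Sigma_s))$ is a canonical envelope of $X_s$ in the sense of \cite{CDM}, and $\mathcal U(\mathbf L)$ is the universal group with local actions $\mathbf L=(L_s)_{s\in S}$; see Section~\ref{sec:local}. The group $\Aut(\Gamma,\mathbf m)$ consists of the automorphisms of $\Gamma$ that preserve $s\mapsto m_s$. It is written $\Aut(\Gamma)$ in \cite[Theorem~6.5]{CDM}; we name the subgroup because the other automorphisms do not normalize $\mathcal U(\mathbf L)$.

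The main application in \cite{CDM} involves the right-angled Coxeter group $W(\Gamma)$, and follows in a few lines.

\begin{corintro}\label{cor:C}
In the situation of Theorem~\ref{thm:A}, some discrete quotient of $H$ contains $W(\Gamma)$ with finite index.
\end{corintro}

The results of \cite{CDM} on the simplicity of universal groups, and on groups that are merely quasi-isometric to $G(\Gamma)$, are separate matters and are not treated here.

The proof of Theorem~\ref{thm:A} in \cite{CDM} first shows that $G(\Gamma)$ is cocompact in $H$, using the structure theorem of Bader--Furman--Sauer \cite{BFS20} or, when $\Gamma$ is a join, \cite[Theorem~10.1]{HH23}. It then applies the quasi-isometric rigidity theorem of Huang--Kleiner \cite{HK18} and an automatic continuity criterion. Horbez and Huang \cite[\S10]{HH23} study lattice envelopes by a second route, which is the one closest to ours. They start from their earlier theorem \cite{HH22} that a measure equivalence coupling of $G(\Gamma)$ with itself maps equivariantly to the automorphism group of the extension graph. That theorem is proved by characterizing vertex stabilizers among measured subgroupoids, with the help of amenability and a barycentre map on the Roller boundary. Escalier and Horbez \cite{EH24} extended it to graph products.

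We obtain the equivariant map directly. An element $h\in H$ carries a long segment of a standard line to a pair of distant chambers. Recording which tree-walls separate these chambers gives, in the limit, a mean on the vertex set of the extension graph. Nothing prevents this mean, a priori, from being diffuse. But if we compose the construction for $h$ with that for $h^{-1}$ and average over $G\backslash H$, we get a mean that is invariant under a vertex stabilizer. By a ping-pong argument, such a mean is a point mass. This forces the two constructions to be mutually inverse permutations. The same ping-pong lemma then shows that they define an action of $H$, and cocompactness comes out at the end.

The composition argument (Steps 1 and 2 of Proposition~\ref{prop:map}) is the part that we believe to be new. Spreading mass along a geodesic is familiar from the bi-exactness of free groups \cite[Chapter~15]{BO08}, a property applied to measure equivalence by Sako \cite{Sak09}. Playing commutation against non-amenability is in the spirit of Popa's spectral gap method \cite{Pop08}. The passage from an equivariant map to a homomorphism is Furman's method \cite{Fur01}, also used in \cite{BFS13,HH23}. Proposition~\ref{prop:chambers} and Lemma~\ref{lem:two-ended} are known, and are credited where they appear.

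All these ingredients are proved below. Apart from basic measure theory and weak-$*$ compactness, we quote only Green's normal form theorem, the Kakutani--Kodaira theorem, and the fact that $2$-ended groups are virtually cyclic. Conditions (R1) and (R2) are assumed from now on.

\section{The extension graph of a graph product}\label{sec:ext}

\subsection{Tree-walls and wings}

A \textbf{syllable} of type $s$ is a non-trivial element of $X_s$. A word in syllables is \textbf{reduced} if between any two syllables of the same type $s$ there is one whose type is not in $\st(s)$. A \textbf{swap} exchanges two consecutive syllables of adjacent types. Green's theorem \cite[Theorem~3.9]{Gre90} states that each element of $G$ is represented by a reduced word, and that this word is unique up to swaps.

For $J\subseteq S$, the subgroup $G_J=\langle X_s : s\in J\rangle$ therefore consists of the elements whose reduced words involve only types in $J$. The \textbf{gate} of a left coset of $G_J$ is an element $g$ of that coset with the fewest syllables. No reduced word for $g$ ends with a syllable of $G_J$. Hence a reduced word for $g$, followed by a reduced word for any element of $G_J$, is reduced. We say that an element \textbf{begins with} a syllable if one of its reduced words does. An element cannot begin with syllables of two distinct non-adjacent types.

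Put $u_s=G_{\st(s)}$. A \textbf{tree-wall} of type $s$ is a left coset of $u_s$; the type is well defined by (R2). The \textbf{extension graph} $V$ has the tree-walls as vertices, two of them being adjacent if they meet and have adjacent types. For RAAGs this is the graph of Kim--Koberda \cite{KK13}. The group $G$ acts on $V$ by left translation. We write $\St(v)$ for the set consisting of $v$ and its neighbours. Thus $w\in\St(v)$ if and only if $v$ and $w$ meet and their types are equal or adjacent.

Fix a word length $|\cdot|$ on each $X_s$. Given $x,y\in G$, choose a reduced word $x^{-1}y=z_1\cdots z_k$, and let $v_i$ be the tree-wall through $xz_1\cdots z_{i-1}$ that has the type of $z_i$. For $v\in V$ put
\[
d_v(x,y)=\sum_{i\,:\,v_i=v}|z_i|,\qquad d(x,y)=\sum_{v\in V}d_v(x,y)=\sum_i|z_i|.
\]
A swap only permutes the pairs $(v_i,|z_i|)$, so these numbers are well defined. We have $d_{gv}(gx,gy)=d_v(x,y)$ for $g\in G$, and the balls of $d$ are finite. Following the terminology of \cite{Cap14}, we call the sets $\{y : d_v(x,y)=0\}$ the \textbf{$v$-wings}.

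\begin{lem}\label{lem:wings}
Let $v$ be a tree-wall of type $t$.
\begin{enumerate}
\item The function $d_v$ is a pseudometric. In particular the $v$-wings partition $G$.
\item Let $x\in v$. Then $d_v(x,y)>0$ if and only if $x^{-1}y$ begins with a syllable $z$ of type $t$. In that case $y$ lies in the $v$-wing of $xz$.
\item A tree-wall in $\St(v)$ meets every $v$-wing. A tree-wall outside $\St(v)$ lies in a single $v$-wing.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Symmetry follows by reversing the word. Let $z$ be a syllable of type $r$. Either $z_1\cdots z_kz$ is reduced, or after swaps $z_k$ has type $r$, and then $z_1\cdots z_{k-1}(z_kz)$ is reduced once its last letter is deleted if trivial. In both cases, replacing $y$ by $yz$ changes $d_v(x,y)$ only if $v=yu_r$, and then by at most $|z|$. So $d_v(x,yz)\leq d_v(x,y)+d_v(y,yz)$. Iterating along a reduced word for $y^{-1}y'$ gives the triangle inequality for $x,y,y'$.

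(ii) If $v_i=v$, then $z_i$ has type $t$ and $z_1\cdots z_{i-1}\in u_t$. Since the word is reduced, $z_1,\dots,z_{i-1}$ have types in $t^\perp$, so $z_i$ can be swapped to the front. The converse is clear. If $z_1=z$ has type $t$, then $z_2\cdots z_k$ does not begin with a syllable of type $t$, so $d_v(xz,y)=0$.

(iii) If $w\in\St(v)$ and $x\in v\cap w$, then $w$ contains $xX_t$, which meets every $v$-wing by (ii). If $x$ and $y$ lie in a tree-wall $w$, then every $v_i$ belongs to $\St(w)$. Hence $d_v(x,y)=0$ unless $w\in\St(v)$.
\end{proof}

\begin{lem}\label{lem:link}
For every $s\in S$ we have $\bigcap_{t\in s^\perp}\St(u_t)=\{u_s\}$.
\end{lem}

\begin{proof}
Clearly $u_s$ lies in the intersection. Let $w$ be any member of it, with type $r$ and gate $g$. Then $s^\perp\subseteq\st(r)$, so $r=s$ by (R2). For each $t\in s^\perp$ the tree-wall $w$ meets $u_t$, which forces $g\in u_t$. So every type $q$ occurring in $g$ satisfies $s^\perp\subseteq\st(q)$, whence $q=s$. Thus $w=u_s$.
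\end{proof}

\subsection{Invariant means}

A \textbf{mean} on $V$ is a finitely additive probability measure defined on all subsets of $V$.

\begin{lem}\label{lem:mean}
If a mean $M$ on $V$ is invariant under $\Stab_G(v)$, then $M(\{v\})=1$.
\end{lem}

\begin{proof}
We may assume that $v=u_s$. For $t\in s^\perp$, let $Z_t$ be the set of tree-walls contained in the $u_t$-wing of $1$. The infinite group $X_t$ fixes $u_s$ and $u_t$, and its elements lie in distinct $u_t$-wings. So the $X_t$-translates of $Z_t$ are pairwise disjoint, and $M(Z_t)=0$.

Given $t\in s^\perp$, use (R2) to choose $t'\in s^\perp\setminus\st(t)$. Let $w\notin\St(u_t)\cup Z_t$. By Lemma~\ref{lem:wings}, every chamber of $w$ begins with a syllable of type $t$. Hence none begins with a syllable of type $t'$, that is, $w\in Z_{t'}$. Therefore $M(\St(u_t))=1$ for every $t\in s^\perp$, and Lemma~\ref{lem:link} concludes the proof.
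\end{proof}

\subsection{Automorphisms of the extension graph}

The next proposition is due to Huang \cite{Hua17} for RAAGs; see also \cite{HH23}, and \cite{EH24} for graph products. The use of (R3) follows \cite[Proposition~2.1]{CDM}. Write $V_x=\{xu_s : s\in S\}$ for the set of tree-walls through a chamber $x$.

\begin{prop}\label{prop:chambers}
For all $\varphi\in\Aut(V)$ and $x\in G$ there is a unique chamber $\varphi(x)$ with $\varphi(V_x)=V_{\varphi(x)}$. The resulting action of $\Aut(V)$ on $G$ maps panels onto panels. If {\rm (R3)} holds, it is type-permuting.
\end{prop}

We first isolate the only use of (R1). Note that $\st(r)\neq S$ for all $r\in S$, by (R2).

\begin{lem}\label{lem:connected}
For every $v\in V$, the set $C(v)=\{t\in S : u_t\notin\St(v)\}$ is non-empty and spans a connected subgraph of $\Gamma$.
\end{lem}

\begin{proof}
Let $r$ be the type of $v$. Then $C(v)$ contains $S\setminus\st(r)$, which is non-empty and connected. Each $t\in r^\perp$ has a neighbour in $S\setminus\st(r)$, by (R2). Finally, if $r\in C(v)$ then $v\neq u_r$, so some neighbour of $r$ lies in $C(v)$ by Lemma~\ref{lem:link}.
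\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chambers}]
We claim that the tree-walls $w_t=\varphi(u_t)$, $t\in S$, have a common chamber. Let $v\in V$. Each $w_t$ with $t\in C(\varphi^{-1}v)$ lies in a single $v$-wing. Since adjacent tree-walls meet, Lemma~\ref{lem:connected} shows that this wing is the same for all such $t$. Call it $W_v$. By Lemma~\ref{lem:wings}(iii), $W_v$ meets $w_t$ for every $t\in S$.

For a chamber $y$, put $N(y)=\{v\in V : y\notin W_v\}$. This set is finite: if we pick $y_t\in w_t$ for each $t$, then every $v\in N(y)$ satisfies $d_v(y,y_t)>0$ for some $t$. Choose $y$ with $|N(y)|$ minimal, and suppose that $y\notin w_t$ for some $t$. The gate of $y^{-1}w_t$ then begins with some syllable $z$, and so does every element of $y^{-1}w_t$. Let $v$ be the tree-wall through $y$ of the type of $z$. By Lemma~\ref{lem:wings}(ii), $w_t$ lies in the $v$-wing of $yz$. That wing must be $W_v$, and it does not contain $y$. Since $d_{v'}(y,yz)=0$ for $v'\neq v$, the set $N(yz)$ is obtained from $N(y)$ by deleting $v$. This contradiction proves the claim.

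Applying the claim to $\varphi\circ x$ gives $\varphi(V_x)\subseteq V_y$ for some $y$. Equality holds because both sets have $|S|$ elements. The chamber $y$ is unique because $\bigcap_s\st(s)=\varnothing$. We thus obtain an action of $\Aut(V)$ on $G$, which preserves the incidence between chambers and tree-walls.

The type map identifies each $V_x$ with $\Gamma$, so $\varphi(xu_t)=\varphi(x)u_{\sigma_x(t)}$ for some $\sigma_x\in\Aut(\Gamma)$. By (R2) we have $xX_s=\bigcap_{t\in\st(s)}xu_t$, so $\varphi(xX_s)=\varphi(x)X_{\sigma_x(s)}$. If $x'\in xX_s$, then $x'u_t=xu_t$ for all $t\in\st(s)$, so $\sigma_x$ and $\sigma_{x'}$ agree on $\st(s)$. Under (R3) they are equal, and hence $\sigma_x$ does not depend on $x$.
\end{proof}

\section{Lattice envelopes act on the building}\label{sec:action}

This section is devoted to the following statement.

\begin{thm}\label{thm:action}
Let $H$ be a lattice envelope of $G$. The action of $G$ on $V$ extends to a homomorphism $\alpha\colon H\to\Aut(V)$. For the induced action of $H$ on chambers, the stabilizers are compact and open.
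\end{thm}

We may assume that $H$ is second countable. Indeed, $G$ and a compact identity neighbourhood generate an open subgroup of finite index, so $H$ is $\sigma$-compact. By the Kakutani--Kodaira theorem \cite[Theorem~2.B.6]{CH16}, each identity neighbourhood of a $\sigma$-compact locally compact group contains a compact normal subgroup $N$ with second countable quotient. We choose $N$ with $N\cap G=1$ and replace $H$ by $H/N$.

Since $H$ has a lattice, its Haar measure is invariant under left and right translations and under inversion. Choose a Borel set $D$ with $H=\bigsqcup_{g\in G}gD$, and normalize the measure so that $\vol(D)=1$. Define $o\colon H\to G$ by $h\in o(h)D$, so that $o(gh)=g\,o(h)$ for $g\in G$. We regard left $G$-invariant functions on $H$ as random variables on the probability space $G\backslash H$. Right translations preserve their distributions. Identities between measurable functions are understood to hold almost everywhere.

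\subsection{Probability measures on the extension graph}

Each $X_s$ has an infinite cyclic normal subgroup $\langle a_s\rangle$, which is then normal in $u_s=X_s\times G_{s^\perp}$. For $v=gu_s$, the element $a_v=ga_sg^{-1}$ therefore depends only on $v$, up to inversion; we fix one choice. Then $ga_vg^{-1}=a_{gv}^{\pm1}$ for $g\in G$. Moreover $a_v$ fixes every $w\in\St(v)$, as one sees by writing $v=gu_s$ with $g\in v\cap w$.

For $h\in H$, $v\in V$, $A\subseteq V$ and $n\geq1$, put
\begin{align*}
\ell_n(h,v)&=d\big(o(ha_v^{-n}),o(ha_v^{n})\big),\\
p_n(h,v,A)&=\frac1{\ell_n(h,v)}\sum_{w\in A}d_w\big(o(ha_v^{-n}),o(ha_v^{n})\big).
\end{align*}
If $\ell_n(h,v)=0$, we let $p_n(h,v,\cdot)$ be the point mass at $o(h)v$ instead. In all cases $p_n(h,v,\cdot)$ is a finitely supported probability measure on $V$, and
\begin{equation}\label{eq:left}
p_n(gh,v,gA)=p_n(h,v,A)\qquad(g\in G).
\end{equation}
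We write $p_n(h,v,w)$ when $A=\{w\}$. The next lemma says that $p_n$ is also asymptotically equivariant on the right. Fractions with denominator $0$ are read as $\infty$.

\begin{lem}\label{lem:asymptotic}
Let $v\in V$.
\begin{enumerate}
\item For every measurable $F\colon G\backslash H\to[0,\infty)$, we have
\[
\frac{F(ha_v^{-n})+F(ha_v^{n})}{\ell_n(h,v)}\longrightarrow0\quad\text{in probability.}
\]
\item For every $g\in G$, we have $\|p_n(hg,v,\cdot)-p_n(h,gv,\cdot)\|_1\to0$ in $L^1(G\backslash H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each term of the numerator is distributed as $F$, so it suffices to show that $\ell_n(\cdot,v)\to\infty$ in probability. This variable is distributed as $d(o(h),o(ha_v^{2n}))$. The probability that it is at most $R$ is therefore $\vol(Da_v^{2n}\cap BD)$, where $B\subset G$ is the finite ball of radius $R$ about $1$. This tends to $0$, because the sets $D$ and $BD$ have finite measure and can be approximated by compact sets, while $a_v^{2n}$ leaves every compact subset of $H$.

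(ii) The function in question is left $G$-invariant by \eqref{eq:left}. Put $F(h)=d(o(h),o(hg))$. The measure $p_n(h,gv,\cdot)$ is built from the two chambers $o(ha_{gv}^{\pm n})$, and $p_n(hg,v,\cdot)$ is built from the two chambers $o(ha_{gv}^{\pm n}g)$. By the triangle inequality for each $d_w$, the two vectors in $\ell^1(V)$ differ, before normalization, by at most $F(ha_{gv}^{-n})+F(ha_{gv}^{n})$. Hence
\[
\|p_n(hg,v,\cdot)-p_n(h,gv,\cdot)\|_1\leq 2\,\frac{F(ha_{gv}^{-n})+F(ha_{gv}^{n})}{\ell_n(h,gv)};
\]
this is trivially true if one of the vectors vanishes. The left side is at most $2$, so (i) gives the result.
\end{proof}

Fix a non-principal ultrafilter $\omega$ on $\mathbf N$. Let $p(\cdot,v,A)$ be the weak-$*$ limit of $p_n(\cdot,v,A)$ along $\omega$ in $L^\infty(H)$. It takes values in $[0,1]$, is finitely additive in $A$, and equals $1$ for $A=V$. By \eqref{eq:left} and Lemma~\ref{lem:asymptotic}(ii), it is exactly equivariant on both sides:
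\begin{equation}\label{eq:both}
p(ghg',v,gA)=p(h,g'v,A)\qquad(g,g'\in G).
\end{equation}

\subsection{Composing with the inverse}

\begin{prop}\label{prop:map}
There is a measurable map $H\to\Aut(V)$, $h\mapsto\varphi_h$, such that $\varphi_{ghg'}=g\varphi_hg'$ for all $g,g'\in G$ and almost all $h\in H$.
\end{prop}

\begin{proof}
\emph{Step 1: an invariant mean.} Fix $v\in V$, and put
\[
q_n(h,A)=\sum_{w\in V}p_n(h,v,w)\,p(h^{-1},w,A).
\]
By \eqref{eq:left} and \eqref{eq:both}, replacing $h$ by $gh$ and $w$ by $gw$ changes neither factor. So $q_n(\cdot,A)$ is a function on $G\backslash H$, and
\[
M(A)=\lim_{n\to\omega}\int_{G\backslash H}q_n(h,A)\,dh
\]
defines a mean on $V$. Let $g\in\Stab_G(v)$. Since $p(g^{-1}h^{-1},w,A)=p(h^{-1},w,gA)$, we have
\[
|q_n(hg,A)-q_n(h,gA)|\leq\|p_n(hg,v,\cdot)-p_n(h,v,\cdot)\|_1.
\]
Integrating and using Lemma~\ref{lem:asymptotic}(ii) gives $M(A)=M(gA)$. Hence $M(\{v\})=1$ by Lemma~\ref{lem:mean}. In other words,
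\begin{equation}\label{eq:return}
\lim_{n\to\omega}\int_{G\backslash H}\ \sum_{w\in V}p_n(h,v,w)\big(1-p(h^{-1},w,v)\big)\,dh=0.
\end{equation}

\emph{Step 2: the limit is a permutation.} The integral in \eqref{eq:return} can be computed over any of the sets $gD$, and every term of the sum is non-negative. Keeping a single term and passing to the weak-$*$ limit gives
\[
p(h,v,w)\big(1-p(h^{-1},w,v)\big)=0\qquad\text{for all }v,w\in V.
\]
The same holds with $(h,v,w)$ replaced by $(h^{-1},w,v)$. So if either of the numbers $p(h,v,w)$ and $p(h^{-1},w,v)$ is positive, then both equal $1$. Thus
\begin{equation}\label{eq:01}
p(h,v,w)=p(h^{-1},w,v)\in\{0,1\}.
\end{equation}
For fixed $v$, consider the set of $h\in G\backslash H$ at which these numbers vanish for every $w$. On this set the integrand of \eqref{eq:return} equals $1$ for all $n$, so the set is null. Hence for almost every $h$ there is a tree-wall $\varphi_h(v)$ with $p(h,v,\varphi_h(v))=1$, and it is unique by additivity. By \eqref{eq:01}, the map $\varphi_h$ is a permutation of $V$ with inverse $\varphi_{h^{-1}}$. By \eqref{eq:both}, we have $\varphi_{ghg'}=g\varphi_hg'$.

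\emph{Step 3: adjacency is preserved.} Let $v'\in\St(v)$. Let $F(h)$ be the $d$-distance from the chamber $o(h)$ to the set $\varphi_h(v')$; this is a function on $G\backslash H$. Since $a_v$ fixes $v'$, the chamber $o(ha_v^{\pm n})$ lies at distance $F(ha_v^{\pm n})$ from $\varphi_h(v')$. For $w\notin\St(\varphi_h(v'))$, the pseudometric $d_w$ vanishes on $\varphi_h(v')$, by Lemma~\ref{lem:wings}(iii). Summing the triangle inequalities for these $w$ gives
\[
p_n\big(h,v,V\setminus\St(\varphi_h(v'))\big)\leq\frac{F(ha_v^{-n})+F(ha_v^{n})}{\ell_n(h,v)},
\]
which tends to $0$ in probability. So for each $w$, the weak-$*$ limit $p(h,v,w)$ vanishes on the set of $h$ with $w\notin\St(\varphi_h(v'))$. This means that $\varphi_h(v)\in\St(\varphi_h(v'))$ for almost every $h$. The same applies to $\varphi_h^{-1}=\varphi_{h^{-1}}$, so $\varphi_h\in\Aut(V)$.
\end{proof}

\subsection{From a measurable map to an action}

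\begin{proof}[Proof of Theorem~\ref{thm:action}]
Put $c(h,k)=\varphi_h^{-1}\varphi_{hk}\varphi_k^{-1}$. By equivariance, $c$ is a function on the probability space $G\backslash H\times H/G$, and $c(hg^{-1},gk)=g\,c(h,k)\,g^{-1}$ for $g\in G$. So for each $v\in V$, the distribution of $c(h,k)v$ is a $\Stab_G(v)$-invariant probability measure on $V$. By Lemma~\ref{lem:mean} it is the point mass at $v$. Thus $\varphi_{hk}=\varphi_h\varphi_k$ for almost all $(h,k)$.

Consider the set of $k\in H$ for which $h\mapsto\varphi_h^{-1}\varphi_{hk}$ is almost everywhere equal to a constant $\alpha(k)$. This set is closed under products, and it is conull by Fubini's theorem. Hence it is all of $H$. The map $\alpha\colon H\to\Aut(V)$ is a homomorphism. It agrees with $\varphi$ almost everywhere, and by equivariance it extends the action of $G$.

By Proposition~\ref{prop:chambers}, the group $H$ now acts on chambers, with $G$ acting by left translations. The stabilizer $K$ of the chamber $1$ consists of those $k$ for which $\alpha(k)$ preserves the finite set $V_1$, so $K$ is Haar measurable. Since $G$ is simply transitive on chambers, we have $H=\bigsqcup_{g\in G}gK$, and so $\vol(K)=\vol(D)=1$. A subgroup of positive measure is open, by the Steinhaus--Weil lemma, and an open subgroup of finite measure is compact.
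\end{proof}

\section{Local actions}\label{sec:local}

\subsection{Permutation groups with a regular \texorpdfstring{$2$}{2}-ended subgroup}

It remains to describe the action of a panel stabilizer on its panel. The following is a form of \cite[Lemma~5.1]{CDM}, which is deduced there from the structure of $2$-ended locally compact groups. We use the classical index of commensurate subsets instead.

\begin{lem}\label{lem:two-ended}
Let $X$ be a finitely generated $2$-ended group. Let $L\leq\Sym(X)$ contain the left translations, and suppose that the stabilizer $K$ of $1$ in $L$ has finite orbits. Then $L$ preserves a graph with vertex set $X$ that is isomorphic to some $\mathcal G_m$.
\end{lem}

\begin{proof}
Start with a locally finite Cayley graph of $X$ and add all $L$-translates of its edges. The result is still locally finite, because $K$ has finite orbits. It is thus an $L$-invariant Cayley graph of $X$, and it has two ends. Write $X=\bigsqcup_{t\in T}\langle a\rangle t$ with $T$ finite, and put $A=\{a^kt : k\geq0,\ t\in T\}$. This set has finite edge boundary and separates the two ends.

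Let $\mathcal A$ be the family of subsets of $X$ that differ from $A$ by a finite set. For $l\in L$ and $B\in\mathcal A$, exactly one of $lB$ and $X\setminus lB$ lies in $\mathcal A$. This defines an action of $L$ on $\mathcal A$. The surjection $\iota\colon\mathcal A\to\mathbf Z$ given by $\iota(B)=|B\setminus A|-|A\setminus B|$ satisfies
\[
\iota(B)-\iota(B')=|B\setminus B'|-|B'\setminus B|.
\]
Each $l\in L$ either preserves all these differences or changes all their signs. So the action descends to an isometric action of $L$ on $\mathbf Z$, and hence on $\mathbf R$. The element $a$ acts as a translation of length $|T|$.

A member of $\mathcal A$ is determined by its finite edge boundary. Therefore $K$ has finite orbits on $\mathcal A$, and it fixes a point $\xi\in\mathbf R$. The map $f\colon X\to\mathbf R$, $x\mapsto x\xi$, is then $L$-equivariant. Its image is a finite union of translates of $|T|\mathbf Z$, and its fibres are finite, of a common size $m$. Join two distinct elements of $X$ when their images are equal or consecutive in $f(X)$. This graph is $L$-invariant and isomorphic to $\mathcal G_m$.
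\end{proof}

\begin{remark}\label{rem:canonical}
Suppose that $\Cay(X,\Sigma)\cong\mathcal G_m$. Then $X$ permutes the levels $\{k\}\times\{1,\dots,m\}$ transitively, through a homomorphism onto $\mathbf Z$ or $D_\infty$ with finite kernel $N$. This kernel is the largest finite normal subgroup of $X$. Since $m$ is the order of the stabilizer of a level, either $m=|N|$, or $m=2|N|$ and $X/N$ is dihedral. The groups $\Aut(\Cay(X,\Sigma))$ are thus the \textbf{canonical envelopes} of \cite[\S5.1]{CDM}. For $X=\mathbf Z$ we have $m=1$ and $\Sigma=\{\pm1\}$, and the canonical envelope is $D_\infty$.
\end{remark}

\subsection{Universal groups}\label{ss:universal}

Suppose given generating sets $\Sigma_s$ with $\Cay(X_s,\Sigma_s)\cong\mathcal G_{m_s}$. Put $\mathcal C=\Cay(G,\bigcup_s\Sigma_s)$ and $L_s=\Aut(\Cay(X_s,\Sigma_s))$.

The natural retraction $G\to X_s$ identifies each $s$-panel with $X_s$. Given groups $F_s\leq\Sym(X_s)$, the \textbf{universal group} $\mathcal U(\mathbf F)$ consists of the type-preserving permutations of $G$ whose restriction to each $s$-panel lies in $F_s$ under these identifications. An element $\gamma\in\mathcal U(\mathbf X)$ satisfies $\gamma(xz)=\gamma(x)z$ for every syllable $z$, so $\mathcal U(\mathbf X)=G$. Each identification is an isomorphism from a subgraph of $\mathcal C$ onto $\Cay(X_s,\Sigma_s)$, so $\mathcal U(\mathbf L)$ is the group of type-preserving automorphisms of $\mathcal C$.

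Choose isomorphisms $\theta_s\colon\Cay(X_s,\Sigma_s)\to\mathcal G_{m_s}$ with $\theta_s(1)=(0,1)$. Let $\sigma\in\Aut(\Gamma,\mathbf m)$ act on reduced words by replacing each syllable $z$ of type $s$ with $\theta_{\sigma(s)}^{-1}\theta_s(z)$. By Green's theorem, this defines an action of $\Aut(\Gamma,\mathbf m)$ on the set $G$. If $g$ is the gate of an $s$-panel, then $\sigma(gz)=\sigma(g)\sigma(z)$ for $z\in X_s$. So $\sigma$ is an automorphism of $\mathcal C$ that maps $s$-panels onto $\sigma(s)$-panels. Conversely, any type-permuting automorphism of $\mathcal C$ permutes the types by an element of $\Aut(\Gamma,\mathbf m)$. Hence the group of type-permuting automorphisms of $\mathcal C$ is $\mathcal U(\mathbf L)\rtimes\Aut(\Gamma,\mathbf m)$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:action} and Proposition~\ref{prop:chambers}, the group $H$ acts on $G$, extends the left translations and permutes the panels. The stabilizer $K$ of $1$ is compact and open, so its orbits are finite.

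In each $H$-orbit of panels, choose a representative of the form $X_s$. Lemma~\ref{lem:two-ended} provides a graph on $X_s$ that is invariant under $\Stab_H(X_s)$ and isomorphic to some $\mathcal G_m$. Transport it by $H$ to the other panels of the orbit. Distinct panels share at most one chamber, so we obtain an $H$-invariant graph on $G$ in which every panel spans a copy of some $\mathcal G_m$. Being $G$-invariant, this graph is $\mathcal C=\Cay(G,\bigcup_s\Sigma_s)$, where $\Sigma_s$ is the set of neighbours of $1$ in $X_s$.

The homomorphism $\alpha\colon H\to\Aut(\mathcal C)$ is continuous and proper, because the vertex stabilizers in $H$ are open and compact. Since $H=GK$, the lattice $G$ is cocompact. If (R3) holds, then $\alpha(H)$ is type-permuting by Proposition~\ref{prop:chambers}. It therefore lies in $\mathcal U(\mathbf L)\rtimes\Aut(\Gamma,\mathbf m)$ by \S\ref{ss:universal}.
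\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:B} with $X_s=\mathbf Z$ for all $s$. By Remark~\ref{rem:canonical}, all the $m_s$ equal $1$ and $\mathcal C$ is the standard Cayley graph, so $\mathcal U(\mathbf L)=\mathcal U(\mathbf Y)$. The choice $\theta_s(k)=(k,1)$ gives the usual action of $\Aut(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\pi\colon G(\Gamma)\to W(\Gamma)$ be the natural quotient map. If $\gamma\in\mathcal U(\mathbf Y)\rtimes\Aut(\Gamma)$ permutes the types by $\sigma$, then induction along the edges of $\mathcal C$ gives $\pi(\gamma(x))=\pi(\gamma(1))\,\sigma(\pi(x))$ for all $x$. So $\gamma\mapsto(\pi(\gamma(1)),\sigma)$ is a homomorphism to $W(\Gamma)\rtimes\Aut(\Gamma)$ that has open kernel and extends $\pi$. Compose it with the homomorphism of Theorem~\ref{thm:A}.
\end{proof}

\end{document}
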